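\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand\pmod[1]{\;(\operatorname{mod}#1)}
\newcommand\ord{\operatorname{ord}}

\begin{document}

\title{Ramanujan-type supercongruences and~lattice~paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs, for all odd primes, of three
Ramanujan-type supercongruences established by Zudilin. The main step is
to move a weighted lattice path from the diagonal to the column $(p+1)/2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

In what follows $p=2m+1$ is an odd prime and $(a)_n=a(a+1)\dotsb(a+n-1)$.
For rational $x$ and~$y$, we write $x\equiv y\pmod{p^r}$ when $\ord_p(x-y)\ge r$.
The series
\begin{align*}
\sum_{n=0}^\infty\frac{(\frac12)_n^3}{n!^3}(4n+1)(-1)^n&=\frac2\pi,
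\\
\sum_{n=0}^\infty\frac{(\frac12)_n^3(\frac12)_{2n}}{n!^5}(120n^2+34n+3)\frac1{2^{6n}}&=\frac{32}{\pi^2},
\\
\sum_{n=0}^\infty\frac{(\frac12)_n(\frac12)_{2n}}{n!^3}(20n+3)\frac{(-1)^n}{2^{4n}}&=\frac8\pi
\end{align*}
are due to Bauer, Guillera and Ramanujan, respectively. A $p$-adic analogue
of the first was conjectured by L.~Van Hamme~\cite{VH} and proved by
E.~Mortenson~\cite{Mo}. W.~Zudilin~\cite{Zu} reproved it, and he found and
proved analogues of the other two. His three theorems are as follows.

\begin{theorem}
\label{t1}
For every odd prime $p$,
$$
S_1:=\sum_{n=0}^{m}\frac{(\frac12)_n^3}{n!^3}(4n+1)(-1)^n\equiv(-1)^mp\pmod{p^3}.
$$
\end{theorem}

\begin{theorem}
\label{t2}
For every odd prime $p$,
$$
S_2:=\sum_{n=0}^{p-1}\frac{(\frac12)_n^3(\frac12)_{2n}}{n!^5}(120n^2+34n+3)\frac1{2^{6n}}
\equiv3p^2\pmod{p^5}.
$$
\end{theorem}

\begin{theorem}
\label{t3}
For every odd prime $p$,
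$$
S_3:=\sum_{n=0}^{p-1}\frac{(\frac12)_n(\frac12)_{2n}}{n!^3}(20n+3)\frac{(-1)^n}{2^{4n}}
\equiv3(-1)^mp\pmod{p^3}.
$$
\end{theorem}

\begin{remark}
In the arXiv version of~\cite{Zu} the sign $(-1)^n$ is missing from the display
in Theorem~3, although it is present in the equivalent form given earlier in
that paper. Without the sign the congruence fails for $p=3$.
\end{remark}

The proofs in~\cite{Zu} use one Wilf--Zeilberger (WZ) pair for each theorem,
and they finish with the congruences of Wolstenholme, Morley and E.~Lehmer.
Here the three WZ certificates are replaced by the identities
\begin{align}
(u+2v)u^3-(2u+v)v^3&=(u-v)(u+v)^3,
\label{I1}
\\
(u+2v)u+v^2&=(u+v)^2,
\label{I2}
\end{align}
and none of those congruences is used. The only auxiliary congruence is
$3\sum_{l=1}^ml^{-2}\equiv0\pmod p$, which is needed for Theorem~\ref{t2}
alone and is proved in one line. The prime $3$ needs no separate check.

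Theorem~\ref{t1} has several later proofs, among them those of
L.~Long~\cite{Lo}, Z.-H.~Sun~\cite{Su} and A.~Valloud~\cite{Va}. The shortest
one we know is contained in Sun's proof of a more general result,
and ours is a trimmed version of it. The recurrence~\eqref{rec} below is
equivalent to \cite[Eq.~(4.1)]{Su}. We only derive it from Pascal's rule and let the
range of summation shrink with the parameter, so that no sum is left at the end.

The main simplification concerns Theorems~\ref{t2} and~\ref{t3}, the new results
of~\cite{Zu}. We write $S_2$ and $S_3$ as weights of a staircase
in the lattice, and then take another path with the same endpoints.
Path-independent weights and staircases are standard in WZ theory
\cite{Ze},~\cite{AZ}. Our weights express contiguous relations for Dougall's
${}_5F_4$ sum and a limiting case of it. Such relations were used to derive the
\emph{infinite} series by W.~Chu and W.~Zhang~\cite{CZ} (see also
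\cite{Gu},~\cite{LC}), so we claim no novelty for Lemma~\ref{l1}.
What we have not found in the literature is the route along the column $(p+1)/2$,
which proves Theorem~\ref{t2} and makes Theorem~\ref{t3} a consequence of
Theorem~\ref{t1}.

\section{Proofs by a change of path}
\label{s2}

\begin{proof}[Proof of Theorem~{\rm\ref{t1}}]
The polynomials $u=\binom xn$ and $v=\binom x{n-1}$ (with $v=0$ for $n=0$) have sum
$\binom{x+1}n$ and are in the ratio $(x+1-n):n$. Hence \eqref{I1} gives
$$
(x+1+n)\binom xn^3-(2x+2-n)\binom x{n-1}^3=(x+1-2n)\binom{x+1}n^3.
$$
Put $P_k(x)=\sum_{n=0}^k(x-2n)\binom xn^3$ and sum over $n=0,\dots,k$ to get
\begin{equation}
P_k(x+1)=-P_{k-1}(x)+(x+1+k)\binom xk^3.
\label{rec}
\end{equation}
If $1\le k\le m$ and $x=k-1-\frac p2$, then $\binom xk\equiv0\pmod p$, because its
numerator ends with the factor $-\frac p2$. Applying \eqref{rec} for
$k=m,\dots,1$, we find
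\[
S_1=-2P_m(-\tfrac12)=-2P_m(m-\tfrac p2)
\equiv-2(-1)^mP_0(-\tfrac p2)=(-1)^mp\pmod{p^3}.
\qedhere
\]
\end{proof}

We now consider paths in $\mathbb Z_{\ge0}^2$ made of east steps
$(i,j)\to(i+1,j)$, of weight $E(i,j)$, and north steps $(i,j)\to(i,j+1)$, of
weight $N(i,j)$. The weight of a path is the sum of the weights of its steps. Write
$$
h_n=(\tfrac12)_n,\qquad b(i,j)=\frac{h_ih_j}{(i+j)!}.
$$
We use two systems of weights, numbered after the theorems they serve:
\begin{alignat*}{2}
T_2(i,j)&=b(i,j)^3\frac{h_{i+j}}{i!\,j!},
&\qquad
T_3(i,j)&=(-1)^jb(i,j)^2\frac{h_{i+j}}{h_i\,j!},
\\
E_2(i,j)&=j(4i+2j+1)T_2(i,j),
&
E_3(i,j)&=2jT_3(i,j),
\\
N_2(i,j)&=i(2i+4j+1)T_2(i,j),
&
N_3(i,j)&=(2i+4j+1)T_3(i,j).
\end{alignat*}

\begin{lemma}
\label{l1}
In each system the weight of a path depends only on its endpoints.
For a path from $(0,0)$ to $(p,p)$ it equals $S_2/16$ and $S_3/4$, respectively.
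\end{lemma}

\begin{proof}
Put $u=i+\frac12$, $v=j+\frac12$ and $t_r=(2i+2j+1)T_r(i,j)$. An east step
multiplies $b(i,j)$ by $u/(u+v)$, and a north step multiplies it by $v/(u+v)$.
Therefore
\begin{alignat}{2}
N_2(i+1,j)&=\frac{(u+2v)u^3}{(u+v)^3}\,t_2,
&\qquad
E_2(i,j+1)&=\frac{(2u+v)v^3}{(u+v)^3}\,t_2,
\label{w2}
\\
N_3(i+1,j)&=\frac{(u+2v)u}{(u+v)^2}\,t_3,
&
E_3(i,j+1)&=-\frac{v^2}{(u+v)^2}\,t_3.
\label{w3}
\end{alignat}
Also $N_2(i,j)-E_2(i,j)=(u-v)t_2$ and $N_3(i,j)-E_3(i,j)=t_3$. Thus \eqref{I1}
and~\eqref{I2} say that the two ways round a unit square have equal weight:
$$
E_r(i,j)+N_r(i+1,j)=N_r(i,j)+E_r(i,j+1),\qquad r=2,3.
$$
This proves the first claim. For the second, follow the staircase
$(n,n)\to(n+1,n)\to(n+1,n+1)$, $n=0,\dots,p-1$. By \eqref{w2} and~\eqref{w3} with
$u=v$, its $n$th pair of steps has weight
\begin{align*}
\Bigl(n(6n+1)+\frac3{16}(2n+1)(4n+1)\Bigr)T_2(n,n)&=\frac{120n^2+34n+3}{16}\,T_2(n,n),
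\\
\Bigl(2n+\frac34(4n+1)\Bigr)T_3(n,n)&=\frac{20n+3}4\,T_3(n,n).
\end{align*}
Since $b(n,n)=h_n/(4^nn!)$, these are the $n$th terms of $S_2/16$ and $S_3/4$.
\end{proof}

Instead of the staircase, take the path
$$
(0,0)\to(m+1,0)\to(m+1,p)\to(p,p).
$$
Its first leg has weight zero. On the last leg $m<i<p$, so each of $h_i$, $h_p$
and $(i+p)!$ has $p$-adic order~$1$, and hence so does $b(i,p)$. Moreover,
$h_{i+p}$ contains the factors $\frac p2$ and~$\frac{3p}2$, and $j/j!$ is a
$p$-adic unit for $j=p$. Thus $\ord_pE_2(i,p)\ge5$ and $\ord_pE_3(i,p)\ge3$,
and only the column remains:
\begin{align}
S_2&\equiv16\sum_{j=0}^{p-1}N_2(m+1,j)\pmod{p^5},
\label{c2}
\\
S_3&\equiv4\sum_{j=0}^{p-1}N_3(m+1,j)\pmod{p^3}.
\label{c3}
\end{align}

\begin{lemma}
\label{l2}
Let $c_j=1$ for $0\le j<m$ and $c_j=\frac12$ for $m<j<p$. For these~$j$,
\begin{align*}
N_2(m+1,j)&\equiv\frac{c_j^3p^4}{(2j+1)^2}\pmod{p^5},
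\\
N_3(m+1,j)&\equiv\frac{2(-1)^jc_j^2p^2}{2j+1}\pmod{p^3}.
\end{align*}
\end{lemma}

\begin{proof}
Since $h_{m+1}=\frac p2h_m$, we have
$$
b(m+1,j)=\frac{h_m}{m!}\cdot\frac p{2j+1+p}\prod_{s=0}^{j-1}\frac{2s+1}{2s+1+p}.
$$
The factor with $s=m$, if present, equals $\frac12$, and the other factors of the
product are $1$ modulo~$p$. As $h_m=\prod_{l=1}^m(\frac p2-l)\equiv(-1)^mm!\pmod p$, we get
\begin{equation}
b(m+1,j)\equiv\frac{(-1)^mc_jp}{2j+1}\pmod{p^2}.
\label{b}
\end{equation}
Now substitute this into
\begin{align*}
N_2(m+1,j)&=\frac{ph_m}{2\,m!}\,(4j+2+p)\,b(m+1,j)^3e_j,
\\
N_3(m+1,j)&=(-1)^j(4j+2+p)\,b(m+1,j)^2e_j,
\end{align*}
where $e_j=h_{m+1+j}/(h_{m+1}\,j!)=\prod_{l=1}^j(1+\frac p{2l})\equiv1\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t2}}]
Put $\sigma=\sum_{l=1}^ml^{-2}$. The middle step of the column has weight
$N_2(m+1,m)=3p\,b(m+1,m)^3h_p/m!^2$. Pairing $l$ with $p-l$ in $(p-1)!$, and
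$\frac p2-l$ with $\frac p2+l$ in $h_p$, gives
\begin{align}
b(m+1,m)=\frac{h_m^2}{2(p-1)!}&=\frac{(-1)^m}2\prod_{l=1}^m\Bigl(1-\frac{p^2}{4l(p-l)}\Bigr),
\label{mid}
\\
\frac{h_p}{m!^2}&=\frac{(-1)^mp}2\prod_{l=1}^m\Bigl(1-\frac{p^2}{4l^2}\Bigr).
\nonumber
\end{align}
Hence $16N_2(m+1,m)\equiv3p^2(1+\frac34\sigma p^2-\frac14\sigma p^2)\pmod{p^5}$.
The other steps have $j=m\pm l$ with $1\le l\le m$, so that
$(2j+1)^2\equiv4l^2\pmod p$. By Lemma~\ref{l2} their total weight is
$\frac14(1+\frac18)\sigma p^4$ modulo~$p^5$, and \eqref{c2} becomes
$$
S_2\equiv3p^2+6\sigma p^4\pmod{p^5}.
$$
As $l$ runs from $1$ to~$m$, both $l^2$ and $(2l)^2$ run once through the nonzero
squares modulo~$p$. So $\sigma\equiv\sigma/4$, that is, $3\sigma\equiv0\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t3}}]
We show that $S_3\equiv3S_1\pmod{p^3}$. Write
$$
L=\sum_{j=0}^{m-1}N_3(m+1,j),\qquad 3M=N_3(m+1,m).
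$$
The reflection $j\mapsto p-1-j$ preserves $(-1)^j$ and changes the sign of $2j+1$
modulo~$p$. By Lemma~\ref{l2}, the steps with $j>m$ therefore have total weight
$-L/4$ modulo~$p^3$, and \eqref{c3} becomes
$$
S_3\equiv4(L+3M-\tfrac14L)=3(L+4M)\pmod{p^3}.
$$

Next compare the two paths from $(0,0)$ to $(m+1,m+1)$ along the sides of the
square. The left side has weight $\sum_{j=0}^mN_3(0,j)=S_1$ and the bottom has
weight zero, so
$$
S_1+\sum_{i=0}^mE_3(i,m+1)=L+3M.
$$
For $i<m$, both $b(i,m+1)$ and $h_{i+m+1}$ are divisible by~$p$, while $h_i\,(m+1)!$ is a
$p$-adic unit; hence $E_3(i,m+1)\equiv0\pmod{p^3}$. The last term is $E_3(m,m+1)=-M$, by
\eqref{w3} with $i=j=m$. Thus $S_1\equiv L+4M\pmod{p^3}$, and
Theorem~\ref{t1} completes the proof.
\end{proof}

\begin{remark}
The same column also yields Theorem~\ref{t1} without the recurrence~\eqref{rec}.
Indeed, $M=(-1)^mp\,b(m+1,m)^2e_m$, so \eqref{mid} and Lemma~\ref{l2} give
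$$
(-1)^m(L+4M)\equiv p+\frac{p^2}2\biggl(\sum_{l=1}^m\frac1l-2\sum_{l=1}^m\frac{(-1)^l}l\biggr)\pmod{p^3}.
$$
The bracket vanishes modulo~$p$, as one sees by pairing $l$ with $p-l$ on the right of
$\sum_{l=1}^m1/l=\sum_{l=1}^{p-1}(1+(-1)^l)/l$.
\end{remark}

\section{A further example and conclusion}
\label{s3}

The argument of~\cite{Zu} gives Van Hamme's congruence
\begin{equation}
\sum_{n=0}^{m}\frac{(\frac12)_n^3}{n!^3}(42n+5)\frac1{64^n}\equiv5(-1)^mp\pmod{p^3}
\label{K}
\end{equation}
only modulo~$p$. It was proved later, even modulo~$p^4$, by R.~Osburn and
Zudilin~\cite{OZ}. The calculations above give \eqref{K} at little extra cost. Take
\begin{align*}
E(i,j)&=(-1)^{i+j}(4i+2j+1)b(i,j)^3,
\\
N(i,j)&=(-1)^{i+j}(2i+4j+1)b(i,j)^3.
\end{align*}
Path independence is again the identity~\eqref{I1}, and
$$
E(n,n)+N(n+1,n)=\frac{42n+5}8\,b(n,n)^3.
$$
So the sum in~\eqref{K} is $8$ times the weight of the path
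$(0,0)\to(m+1,0)\to(m+1,m+1)$. The first leg has weight~$S_1$. On the second leg,
the steps with $j<m$ vanish modulo~$p^3$ by~\eqref{b}, and the last step has weight
$-3p\,b(m+1,m)^3\equiv-\frac38(-1)^mp\pmod{p^3}$ by~\eqref{mid}.
Theorem~\ref{t1} now gives~\eqref{K}.

The column $i=m+1$ is useful because $m+1\equiv\frac12\pmod p$. Choosing it is a
$p$-adic counterpart of evaluating a WZ sum at a half-integer value of the
parameter, as S.~Ekhad and D.~Zeilberger do in~\cite{EZ}. By Lemma~\ref{l2}, the
weights on this column are modelled on the terms of Euler's series $\sum(2j+1)^{-2}=\pi^2/8$
and Leibniz's series $\sum(-1)^j(2j+1)^{-1}=\pi/4$, scaled by $p^4$ and~$p^2$.
The factors $p^2$ and $(-1)^mp$ in Theorems~\ref{t2} and~\ref{t3} come from the one
step with $2j+1=p$.

\end{document}
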